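\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ka}{\kappa}
\newcommand{\ld}{\lambda}
\newcommand{\sa}{\sigma}
\newcommand{\da}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\ta}{\theta}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\CT}{\mathcal T}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Ces\`aro means and the Poisson kernel]
{Ces\`aro means in weighted $L^p$ space on the unit sphere
via the Poisson kernel at complex time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Dai and Xu on the Ces\`aro
summability, below the critical index, of orthogonal expansions for the
weight $\prod_{j=1}^{d+1}|x_j|^{2\ka_j}$ on the unit sphere. The means are
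written as integrals of the Poisson operator at complex time, whose kernel is
estimated by one change of contour. No bound for Jacobi polynomials or for
projection operators is needed. The same representation gives the necessity of
the condition on the index and the results on the ball and on the simplex.
\end{abstract}

\maketitle

\section{Introduction}

On the unit sphere $S^d\subset\RR^{d+1}$, the Ces\`aro $(C,\da)$ means of
spherical harmonic expansions are uniformly bounded on every $L^p$ once
$\da>\frac{d-1}2$. Smaller indices were treated by Bonami and Clerc \cite{BC}
and by Sogge \cite{So1}, who reached the best index for
$|\frac1p-\frac12|\ge\frac1{d+1}$. Dai and Xu \cite{DaiXu} extended Sogge's
theorem to the $h$-harmonic expansions associated with the weight
\begin{equation}\label{weight}
 h_\ka^2(x):=\prod_{j=1}^{d+1}|x_j|^{2\ka_j},\qquad \ka_j\ge0 .
\end{equation}
Write $|\ka|:=\ka_1+\dots+\ka_{d+1}$ and
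\[
 \ld:=\tfrac{d-1}2+|\ka|,\qquad \sa:=\ld-\min_j\ka_j .
\]
Li and Xu \cite{LX} had identified $\sa$ as the critical index in the uniform
norm. The main theorem of \cite{DaiXu} states that the $(C,\da)$ means converge
in $L^p(h_\ka^2;S^d)$ when
\begin{equation}\label{main}
 |\tfrac1p-\tfrac12|\ge\tfrac1{2\sa+2}\quad\text{and}\quad
 \da>\da_\ka(p):=\max\{(2\sa+1)|\tfrac1p-\tfrac12|-\tfrac12,\,0\},
\end{equation}
and that convergence fails when $0<\da\le\da_\ka(p)$. Our aim is to give a
simpler proof of both statements, for the whole range of the parameters.

The proof in \cite{DaiXu} (see also the book \cite{DaiXuBook}) rests on a sharp
$L^p\to L^2$ bound for the projection operators on spherical caps. That bound
is proved in two cases, according to the position of the cap. It requires
estimates of multiple oscillatory integrals of Jacobi polynomials, the
asymptotics and the linearization formula of the Gegenbauer polynomials, and
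analytic interpolation. Further kernel estimates lead from there to the
Ces\`aro means, and the necessity comes from a lower bound for a double
integral of a Jacobi polynomial. Later abstract theorems on Bochner--Riesz
means, such as those in \cite{COSY}, take a local estimate of this kind as a
hypothesis, so they leave the main difficulty in place.

We work instead with the Poisson operator $U_z$, $\re z>0$. The $n$-th
Ces\`aro mean is a weighted integral of $U_{1/n+it}$ over $|t|\le\pi$, and the
kernel of $U_z$ is an average of an elementary function. We decompose the
integral in $t$, with sharp cutoffs, and three observations then suffice. The
$L^2$ bounds follow from $\|U_z\|_{2\to2}\le1$. At distances larger than a
multiple of $|z|$, the kernel is dominated by the positive Poisson kernel at
real time. On a cap, all the cancellation that is needed comes from one change
of contour. Apart from elementary analysis, the proof uses only the classical
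formula \eqref{kernel} for the reproducing kernel and the Riesz--Thorin
theorem. The projection estimates of \cite{DaiXu}, which have their own
interest, are neither used nor reproved.

Several ingredients are borrowed. Passing from an $L^p\to L^2$ bound to an
$L^p$ bound by localization and H\"older's inequality is the argument of
Fefferman and Stein \cite{F}, used on manifolds by Sogge \cite{So2}. The dyadic
$T^*T$ argument is that of Tomas \cite{To}. From \cite{DaiXu} we take the
division of the coordinates on a cap into large and small ones, the enlargement
of a cap by sign changes, and the point at which necessity is tested.
Generating functions are a classical tool in Ces\`aro summation, and it is
well known that the wave kernel of the sphere is obtained by continuing the
Poisson kernel to complex time (see \cite{Z}). Theorem \ref{thm:average} below
is a relative, in dual form, of the square function estimate for the wave
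equation in \cite{MSS}. Kriegler \cite{K} has used Poisson bounds at complex
time to prove multiplier theorems that hold for all $1<p<\infty$.

Section 2 collects the formulas that we need and Section 3 states the results.
The Poisson kernel is estimated in Section 4, and its averages in time in
Section 5. The theorems on the sphere are proved in Section 6 and carried over
to the ball and the simplex in Section 7.

\section{Preliminary}

Throughout, $d\ge1$, and $\mu$ is the probability measure on $S^d$ whose
density with respect to surface measure is proportional to $h_\ka^2$. We write
$\|\cdot\|_p$ for the norm of $L^p=L^p(\mu)$ and $p'$ for the conjugate
exponent. In statements on convergence and divergence, $L^\infty$ stands, as
usual, for the space of continuous functions. For $x\in\RR^{d+1}$, $\|x\|$ is
the Euclidean norm and $\bar x:=(|x_1|,\dots,|x_{d+1}|)$. The letter $c$
denotes positive constants that depend only on $d,\ka,p$ and $\da$.

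\subsection{$h$-harmonic expansions}
Let $\Pi_k$ be the space of restrictions to $S^d$ of polynomials of degree at
most $k$, with $\Pi_{-1}=\{0\}$. The spherical $h$-harmonics of degree $k$ form
the orthogonal complement of $\Pi_{k-1}$ in $\Pi_k\subset L^2$. Let $\proj_k$
be the orthogonal projection onto this space. The Ces\`aro means are
\[
 S_n^\da:=\frac1{A_n^\da}\sum_{k=0}^nA_{n-k}^\da\proj_k,\qquad
 A_n^\da:=\binom{n+\da}{n}.
\]
Since $S_n^\da$ has a continuous, real and symmetric kernel, its norms on $L^p$
and on $L^{p'}$ are equal.

Let $\nu_j$ be the probability measure on $[-1,1]$ with density proportional
to $(1+s)^{\ka_j}(1-s)^{\ka_j-1}$ if $\ka_j>0$, and the unit mass at $1$ if
$\ka_j=0$. Let $\nu:=\nu_1\times\dots\times\nu_{d+1}$. By Xu's formula
(\cite{X}; see also \cite{DX}), the kernel of $\proj_k$ with respect to $\mu$ is
\begin{equation}\label{kernel}
 P_k(x,y)=\int_{[-1,1]^{d+1}}Z_k\big(u(x,y,s)\big)\,d\nu(s),\qquad
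 u(x,y,s):=\sum_{j=1}^{d+1}x_jy_js_j .
\end{equation}
Here $Z_k=\frac{k+\ld}{\ld}C_k^\ld$ is the multiple of the Gegenbauer
polynomial that is defined, for all $\ld\ge0$, by
\begin{equation}\label{gegen}
 \sum_{k=0}^\infty Z_k(u)r^k=\frac{1-r^2}{(1-2ru+r^2)^{\ld+1}},
 \qquad |r|<1,\quad -1\le u\le1.
\end{equation}
For fixed $r$ the series converges absolutely and uniformly in $u$.

\subsection{The Poisson operator}
For $\re z>0$ define
\[
 U_z:=\sum_{k=0}^\infty e^{-(k+\ld)z}\proj_k .
\]
By orthogonality,
\begin{equation}\label{semigroup}
 U_zU_{z'}=U_{z+z'},\qquad U_z^*=U_{\bar z},\qquad \|U_z\|_{2\to2}\le1 .
\end{equation}
By \eqref{kernel} and \eqref{gegen} with $r=e^{-z}$, the kernel of $U_z$ is
continuous, and for $|\im z|<\pi$ it is
\begin{equation}\label{poisson}
 U_z(x,y)=2^{-\ld}\sinh z\int_{[-1,1]^{d+1}}
 \big(\cosh z-u(x,y,s)\big)^{-\ld-1}\,d\nu(s).
\end{equation}
Powers are always principal. Formula \eqref{poisson} is immediate for $z>0$,
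and it extends analytically because $\cosh z-u\notin(-\infty,0]$ in the half
strip. For $z>0$ the kernel is positive and symmetric, and its integral in
either variable is $e^{-\ld z}\le1$. Hence
\begin{equation}\label{contraction}
 \|U_z\|_{p\to p}\le1,\qquad z>0,\quad 1\le p\le\infty .
\end{equation}
Finally, since $\sum_nA_n^\da r^n=(1-r)^{-\da-1}$, multiplication of power
series gives
\begin{equation}\label{generating}
 \sum_{n=0}^\infty A_n^\da e^{-nz}S_n^\da
 =\frac{e^{\ld z}}{(1-e^{-z})^{\da+1}}\,U_z,\qquad \re z>0 .
\end{equation}

\section{Main Results}

\subsection{Expansions on the sphere}
The first two theorems are Theorems 3.1 and 3.2 of \cite{DaiXu}.

\begin{thm}\label{thm:suff}
Let $1\le p\le\infty$ and $\da$ satisfy \eqref{main}. Then, for every
$f\in L^p$,
\[
 \sup_n\|S_n^\da f\|_p\le c\|f\|_p\qquad\text{and}\qquad
 \lim_{n\to\infty}\|S_n^\da f-f\|_p=0 .
\]
\end{thm}

\begin{thm}\label{thm:nec}
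If $1\le p\le\infty$ and $0<\da\le\da_\ka(p)$, then
$\sup_n\|S_n^\da f\|_p=\infty$ for some $f\in L^p$.
\end{thm}

Theorem \ref{thm:suff} will follow in a few lines from the next estimate. Its
logarithmic factor does no harm, because the condition on $\da$ is a strict
inequality.

\begin{thm}\label{thm:average}
Let $1\le p\le\frac{2\sa+2}{\sa+2}$ and $0<\ve\le\rho\le\pi$. If $g$ is
measurable and $|g|\le1$, then
\[
 \Big\|\int_{-\rho}^{\rho}g(t)\,U_{\ve+it}f\,dt\Big\|_p
 \le c\,\rho\Big(\frac\rho\ve\Big)^{\da_\ka(p)}
 \Big(1+\log\frac\rho\ve\Big)\|f\|_p .
\]
\end{thm}

\subsection{Expansions on the ball and on the simplex}
On the unit ball $B^d\subset\RR^d$ and on the simplex
$T^d=\{x\in\RR^d: x_j\ge0,\ \sum_j x_j\le1\}$, consider the weights
\begin{align*}
 W^B(x)&:=(1-\|x\|^2)^{\ka_{d+1}-\frac12}\prod_{j=1}^d|x_j|^{2\ka_j},\\
 W^T(x)&:=(1-x_1-\dots-x_d)^{\ka_{d+1}-\frac12}\prod_{j=1}^dx_j^{\ka_j-\frac12}.
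\end{align*}
For either weight $W$, let $\proj_k(W)$ be the projection onto the orthogonal
polynomials of degree $k$, and let $S_n^\da(W)$ be the corresponding Ces\`aro
means. The following result is also due to Dai and Xu \cite{DaiXu}.

\begin{thm}\label{thm:BT}
For $W=W^B$ and for $W=W^T$, Theorems \ref{thm:suff} and \ref{thm:nec} hold
with $S_n^\da(W)$ and $L^p(W)$ in place of $S_n^\da$ and $L^p$.
\end{thm}

\section{Estimates of the Poisson kernel}

In this section and the next we fix $0<\ve\le\rho\le\pi$ and put
$L:=1+\log(\rho/\ve)$.

\subsection{Estimate at distant points}

\begin{lem}\label{lem:far}
If $\|\bar x-\bar y\|\ge4\rho$ and $|t|\le\rho$, then
$|U_{\ve+it}(x,y)|\le3^{\ld+1}U_{2\rho}(x,y)$.
\end{lem}

\begin{proof}
The hypothesis forces $\rho\le\frac12$, so that
$a:=\cosh2\rho-1\le4\rho^2$. For $u=u(x,y,s)$ we have
\[
 1-u\ge1-\sum_j|x_jy_j|=\tfrac12\|\bar x-\bar y\|^2\ge8\rho^2\ge2a .
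\]
Let $z=\ve+it$. As $|z|\le2\rho$, the power series give $|\cosh z-1|\le a$ and
$|\sinh z|\le\sinh2\rho$. Therefore
\[
 |\cosh z-u|\ge1-u-a\ge\tfrac13(1-u+a)=\tfrac13(\cosh2\rho-u),
\]
and the lemma follows from \eqref{poisson}.
\end{proof}

\subsection{A change of contour}
For $J\subset\{1,\dots,d+1\}$ put $\ka_J:=\sum_{j\in J}\ka_j$. In the next
lemma and its proof, $j$ runs over $J$.

\begin{lem}\label{lem:contour}
If $a_j>0$ for $j\in J$ and $\zeta\in\CC\setminus\RR$, then
\[
 \bigg|\int_{[-1,1]^J}\frac{\prod_jd\nu_j(s_j)}
 {(\zeta-\sum_ja_js_j)^{\ld+1}}\bigg|
 \le c\sum_{\eta\in\{-1,1\}^J}
 \frac{\prod_ja_j^{-\ka_j}}{|\zeta-\sum_j\eta_ja_j|^{\ld-\ka_J+1}} .
\]
\end{lem}

\begin{proof}
If $\ka_j=0$, then $s_j=1$ and the term $a_js_j$ can be absorbed into $\zeta$.
So we assume that all $\ka_j>0$ and, by conjugation, that $\im\zeta>0$. As long
as all $\im s_j\le0$, the number $\zeta-\sum a_js_j$ has imaginary part at
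least $\im\zeta$. The density of $\nu_j$ extends holomorphically to the lower
half plane, with at worst an integrable singularity at an endpoint. By Cauchy's
theorem, applied in one variable at a time, we may replace each interval
$[-1,1]$ by the polygonal path from $-1$ through $-i$ to $1$. This path
consists of the two segments
\[
 s_j=\eta_j(1-r_j)-ir_j,\qquad 0\le r_j\le1,\quad \eta_j=\pm1,
\]
and on both of them the density has modulus at most $c\,r_j^{\ka_j-1}$.

Fix $\eta$ and put $D:=|\zeta-\sum\eta_ja_j|$ and $R:=\sum a_jr_j$. From the
imaginary part and from the triangle inequality,
\[
 \Big|\zeta-\sum_j a_js_j\Big|\ge\max\{R,\,D-\sqrt2R\}\ge\tfrac14(D+R).
\]
With the substitution $r_j=Dv_j/a_j$, the part of the integral that corresponds
to $\eta$ is thus bounded by
\[
 c\int_{(0,\infty)^J}\frac{\prod_jr_j^{\ka_j-1}\,dr}{(D+R)^{\ld+1}}
 =c\,\frac{\prod_ja_j^{-\ka_j}}{D^{\ld-\ka_J+1}}
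 \int_{(0,\infty)^J}\frac{\prod_jv_j^{\ka_j-1}\,dv}{(1+\sum_jv_j)^{\ld+1}} .
\]
The last integral is finite because $\ld+1>\ka_J$.
\end{proof}

\subsection{Local estimate}
Put $\rho':=\rho/(2\pi\sqrt{d+1})$. To a point $w\in S^d$ we attach a cap and
its enlargement,
\begin{equation}\label{caps}
 Q:=\{x\in S^d:\|x-w\|\le\rho'\},\qquad
 Q^*:=\{x\in S^d:\|\bar x-\bar w\|\le5\rho\}.
\end{equation}
For $\ve\le\tau\le2\rho$ let
$E_\tau:=\{t:\ |t|\le\rho/2,\ \tau\le\ve+|t|<2\tau\}$.

\begin{lem}\label{lem:local}
For $x,y\in Q$ and $\ve\le\tau\le2\rho$,
\[
 \int_{E_\tau}|U_{2\ve+it}(x,y)|\,dt
 \le\frac{cL\rho}{\mu(Q^*)}\Big(\frac{\rho^2}{\ve\tau}\Big)^{\sa}.
\]
\end{lem}

\begin{proof}
Let
\[
 J:=\{j:|w_j|\ge2\rho'\},\qquad \beta:=\ld-\ka_J,\qquad
 H:=\prod_{j\in J}|w_j|^{2\ka_j}.
\]
Since $2\rho'\le1/\sqrt{d+1}$, the set $J$ is not empty, and so
$0\le\beta\le\sa$. This is the reason that $\sa$, and not $\ld$, governs the
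result.

The set $Q^*$ lies in $2^{d+1}$ caps of radius $5\rho$. On $Q^*$ the $j$-th
coordinate has modulus at most $c|w_j|$ if $j\in J$, and at most $c\rho$
otherwise. Hence
\begin{equation}\label{volume}
 \mu(Q^*)\le cH\rho^{\,d+2|\ka|-2\ka_J}=cH\rho^{2\beta+1}.
\end{equation}

For $j\in J$ we have $x_jy_j\ge w_j^2/4$. Let $z=2\ve+it$ with $t\in E_\tau$,
$t\ne0$. In \eqref{poisson} we fix the variables $s_j$, $j\notin J$, and apply
Lemma \ref{lem:contour} with $a_j=x_jy_j$ and
$\zeta=\cosh z-\sum_{j\notin J}x_jy_js_j$. The numbers
$\sum_{j\in J}\eta_jx_jy_j+\sum_{j\notin J}x_jy_js_j$ lie in $[-1,1]$ and do
not depend on $t$. As the $\nu_j$ are probability measures, Fubini's theorem
gives
\begin{equation}\label{reduce}
 \int_{E_\tau}|U_z(x,y)|\,dt\le\frac cH\sup_{0\le\ta\le\pi}
 \int_{E_\tau}\frac{|\sinh z|\,dt}{|\cosh z-\cos\ta|^{\beta+1}} .
\end{equation}
On $E_\tau$ we have $|\sinh z|\le c\tau$ and $|t\pm\ta|/2\le3\pi/4$. Since
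$|\sinh(\ve+iv)|^2=\sinh^2\ve+\sin^2v$, it follows that
\[
 |\cosh z-\cos\ta|
 =2\Big|\sinh\frac{z+i\ta}2\,\sinh\frac{z-i\ta}2\Big|
 \ge c\,\tau\,\big(\ve+\big||t|-\ta\big|\big).
\]
The integral on the right of \eqref{reduce} is therefore at most
\[
 c\,(\ve\tau)^{-\beta}\int_{-\rho}^{\rho}\frac{dt}{\ve+||t|-\ta|}
 \le cL(\ve\tau)^{-\beta}.
\]
Together with \eqref{volume}, this proves the lemma with the exponent $\beta$
in place of $\sa$. That is enough, since $\beta\le\sa$ and
$\rho^2/(\ve\tau)\ge\frac12$.
\end{proof}

\section{Boundedness of averages of the Poisson operator}

We now prove Theorem \ref{thm:average}. Cutting $[-\rho,\rho]$ into four equal
parts, we may assume that $g$ vanishes outside a subinterval of length
$\rho/2$. Put
\[
 \CT:=\int g(t)\,U_{\ve+it}\,dt,\qquad M:=L\rho\,(\rho/\ve)^{\da_\ka(p)},
 \qquad \alpha:=\tfrac2p-1 .
\]
We have to show that $\|\CT\|_{p\to p}\le cM$. The assumption on $p$ gives
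\begin{equation}\label{alpha}
 \tfrac1{\sa+1}\le\alpha\le1\qquad\text{and}\qquad
 (2\sa+1)\alpha-1=2\da_\ka(p).
\end{equation}

\subsection{Functions supported in a cap}
Let $Q$ and $Q^*$ be as in \eqref{caps}. By \eqref{semigroup},
\[
 \CT^*\CT=\int_{-\rho/2}^{\rho/2}G(t)\,U_{2\ve+it}\,dt,\qquad
 G(t):=\int\overline{g(v)}\,g(v+t)\,dv,\qquad |G|\le\rho .
\]
Let $\tau$ run through those of the numbers $\ve,2\ve,4\ve,\dots$ that do not
exceed $2\rho$. There are at most $cL$ of them, and the sets $E_\tau$ partition
$[-\rho/2,\rho/2]$. With $\chi_Q$ the characteristic function of $Q$, define
\[
 R_\tau f:=\chi_Q\int_{E_\tau}G(t)\,U_{2\ve+it}(\chi_Qf)\,dt .
\]
From \eqref{semigroup} and Lemma \ref{lem:local}, respectively,
\[
 \|R_\tau\|_{2\to2}\le2\rho\tau,\qquad
 \|R_\tau\|_{1\to\infty}\le
 \frac{cL\rho^2}{\mu(Q^*)}\Big(\frac{\rho^2}{\ve\tau}\Big)^{\sa}.
\]
The Riesz--Thorin theorem, followed by \eqref{alpha} and $\tau\ge\ve$, yields
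\[
 \|R_\tau\|_{p\to p'}
 \le\frac{cL\rho^2}{\mu(Q^*)^{\alpha}}\Big(\frac\rho\ve\Big)^{\sa\alpha}
 \Big(\frac\rho\tau\Big)^{(\sa+1)\alpha-1}
 \le\frac{cL\rho^2}{\mu(Q^*)^{\alpha}}\Big(\frac\rho\ve\Big)^{2\da_\ka(p)} .
\]
Hence, if $f$ is supported in $Q$,
\[
 \|\CT f\|_2^2=\sum_\tau\langle R_\tau f,f\rangle
 \le cM^2\mu(Q^*)^{-\alpha}\|f\|_p^2 ,
\]
and by H\"older's inequality
\begin{equation}\label{near}
 \|\chi_{Q^*}\CT f\|_p\le\mu(Q^*)^{\alpha/2}\|\CT f\|_2\le cM\|f\|_p .
\end{equation}

\subsection{General functions}
Choose a maximal $\rho'$-separated set $\{w_m\}\subset S^d$, and let
$Q_m,Q_m^*$ be the sets \eqref{caps} attached to $w_m$. The caps $Q_m$ cover
$S^d$, so any $f\in L^p$ can be written as $\sum_mf_m$, where the $f_m$ are the
restrictions of $f$ to disjoint subsets of the $Q_m$. If $x\in Q_m^*$, then
$w_m$ is within distance $5\rho$ of one of the points
$(\pm x_1,\dots,\pm x_{d+1})$. By the separation of the $w_m$, each $x$
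therefore belongs to at most $c$ of the sets $Q_m^*$.

If $x\notin Q_m^*$ and $y\in Q_m$, then $\|\bar x-\bar y\|\ge4\rho$. By Lemma
\ref{lem:far}, $|\CT f_m|\le c\rho\,U_{2\rho}|f_m|$ outside $Q_m^*$. Summing
over $m$, we get
\[
 |\CT f|\le\sum_m\chi_{Q_m^*}|\CT f_m|+c\rho\,U_{2\rho}|f| .
\]
The bounded overlap, \eqref{near} and \eqref{contraction} now give
\[
 \|\CT f\|_p^p\le c\sum_m\|\chi_{Q_m^*}\CT f_m\|_p^p+c\rho^p\|f\|_p^p
 \le cM^p\|f\|_p^p ,
\]
since $\sum_m\|f_m\|_p^p=\|f\|_p^p$ and $\rho\le M$. This proves Theorem
\ref{thm:average}. \qed

\section{Boundedness and divergence of Ces\`aro means}

\subsection{Proof of Theorem \ref{thm:suff}}\label{sec:suff}
By duality it suffices to prove the uniform bound for
$1\le p\le\frac{2\sa+2}{\sa+2}$. The operator $S_0^\da$ has norm $1$, so let
$n\ge1$, $\ve=1/n$ and $z=\ve+it$. Taking a Fourier coefficient with respect to
$t$ in \eqref{generating}, we obtain
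\[
 S_n^\da=\int_{-\pi}^{\pi}g_n(t)\,U_{\ve+it}\,dt,\qquad
 g_n(t):=\frac{e^{(n+\ld)z}}{2\pi A_n^\da\,(1-e^{-z})^{\da+1}} .
\]
Since $A_n^\da\ge cn^\da$ and $|1-e^{-z}|\ge c(\ve+|t|)$,
\begin{equation}\label{gn}
 |g_n(t)|\le c\,\ve^{\da}(\ve+|t|)^{-\da-1}.
\end{equation}
Put $\rho_j:=\min\{2^j\ve,\pi\}$, and split $[-\pi,\pi]$ into the set
$\{|t|\le\rho_0\}$ and the sets $\{\rho_{j-1}<|t|\le\rho_j\}$, $j\ge1$. On the
$j$-th set $|g_n|\le c\,2^{-j\da}/\rho_j$. Theorem \ref{thm:average} with
$\rho=\rho_j$ therefore gives
\[
 \|S_n^\da\|_{p\to p}\le c\sum_{j=0}^\infty(j+1)\,2^{-j(\da-\da_\ka(p))}\le c .
\]
For each $k$, $A_{n-k}^\da/A_n^\da\to1$ as $n\to\infty$. Thus $S_n^\da f\to f$
for polynomials $f$, and by density for all $f\in L^p$. \qed

\subsection{Proof of Theorem \ref{thm:nec}}\label{sec:nec}
By the uniform boundedness principle and duality, it suffices to derive a
contradiction from the assumptions $1\le p\le2$, $0<\da\le\da_\ka(p)$ and
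$\sup_n\|S_n^\da\|_{p\to p}<\infty$. In this situation
\begin{equation}\label{exponents}
 \da_\ka(p)=\sa-\frac{2\sa+1}{p'}=\frac{2\sa+1}p-\sa-1 .
\end{equation}
We test \eqref{generating} on the Poisson kernel itself.

\subsubsection{The test function}
Choose $l$ so that $\gamma:=\ka_l$ is the smallest of the $\ka_j$, and let
$e_l$ be the $l$-th coordinate vector. Then $\ld-\gamma=\sa$. Put
$F_z(x):=\frac12[U_z(x,e_l)+U_z(x,-e_l)]$. By \eqref{poisson},
\begin{equation}\label{Fz}
 F_z(x)=2^{-\ld}\sinh z\int_{-1}^1(\cosh z-x_ls)^{-\ld-1}\,d\tilde\nu(s),
 \qquad |\im z|<\pi,
\end{equation}
where $d\tilde\nu(s)=c(1-s^2)^{\gamma-1}ds$ if $\gamma>0$, and $\tilde\nu$ has
mass $\frac12$ at each of $\pm1$ if $\gamma=0$.

Let $0<\ve\le1$. We have $\|F_\ve\|_1\le1$. The inequality
$\cosh\ve-x_ls\ge\frac12\ve^2+1-|s|$ gives
$\|F_\ve\|_\infty\le c\,\ve^{1+2(\gamma-\ld-1)}=c\,\ve^{-2\sa-1}$. By
\eqref{exponents} it follows that $\|F_\ve\|_p\le c\,\ve^{\da_\ka(p)-\sa}$.
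Define
\[
 \Phi_\ve:=\sum_{n=0}^\infty A_n^\da e^{-n\ve}\,|S_n^\da F_\ve| .
\]
Our assumption and the triangle inequality give
\begin{equation}\label{upper}
 \|\ve^{\sa+1}\Phi_\ve\|_p\le c\,\ve^{\sa+1}\ve^{-\da-1}\|F_\ve\|_p
 \le c\,\ve^{\da_\ka(p)-\da}.
\end{equation}
On the other hand $U_zF_\ve=F_{z+\ve}$, so \eqref{generating} implies that
\begin{equation}\label{lower}
 \Phi_\ve(x)\ge c\,(\ve+|t|)^{-\da-1}|F_{2\ve+it}(x)|
 \qquad\text{for all $x\in S^d$, $t\in\RR$}.
\end{equation}

\subsubsection{The limit $\ve\to0$}
In \eqref{lower} we are free to let $t$ depend on $x$. Fix $x$ with
$x_l=\cos\ta$, $0<\ta<1$, and take $t=\ta$. We claim that
\begin{equation}\label{limit}
 \lim_{\ve\to0}\ve^{\sa+1}|F_{2\ve+i\ta}(x)|
 =c\,(\sin\ta)^{-\sa}(\cos\ta)^{-\gamma}.
\end{equation}
Let $z=2\ve+i\ta$ in \eqref{Fz}. Then $|\sinh z|\to\sin\ta$, and the integral
over $s\le0$ stays bounded. For $s\ge0$ write $s=1-\ve v$. The quantity
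\[
 \frac{\cosh z-s\cos\ta}{\ve}
 =\Big(v+\frac{\cosh2\ve-1}\ve\Big)\cos\ta+i\,\frac{\sinh2\ve}\ve\,\sin\ta
\]
tends to $v\cos\ta+2i\sin\ta$, and its modulus is at least that of the limit.
If $\gamma=0$, only $v=0$ occurs and \eqref{limit} follows. If $\gamma>0$, then
$d\tilde\nu=c\,\ve^\gamma(2-\ve v)^{\gamma-1}v^{\gamma-1}dv$ with
$1\le2-\ve v\le2$. By dominated convergence, $\ve^{\sa+1}$ times the integral
in \eqref{Fz} tends to a positive constant times
\[
 \int_0^\infty\frac{v^{\gamma-1}\,dv}{(v\cos\ta+2i\sin\ta)^{\ld+1}}
 =\frac{\Gamma(\gamma)\Gamma(\sa+1)}{\Gamma(\ld+1)}\,
 (\cos\ta)^{-\gamma}(2i\sin\ta)^{-\sa-1}.
\]
This identity is the beta integral when $2i\sin\ta$ is replaced by a positive
number, and it persists by analytic continuation. This proves \eqref{limit}.

In polar coordinates about $e_l$, the angle $\ta$ has the density
$c|\cos\ta|^{2\gamma}(\sin\ta)^{2\sa}$ under $\mu$. Put
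$a:=p(\da_\ka(p)-\da)\ge0$. By \eqref{exponents},
$2\sa-(\sa+\da+1)p=a-1$. Fatou's lemma and \eqref{upper}--\eqref{limit} now give
\[
 \int_0^1\ta^{a-1}\,d\ta
 \le c\liminf_{\ve\to0}\|\ve^{\sa+1}\Phi_\ve\|_p^p
 \le c\lim_{\ve\to0}\ve^{a}.
\]
If $a>0$, the left side is positive and the right side is zero. If $a=0$, the
left side is infinite and the right side is finite. Both cases are impossible.
\qed

\section{Proof of the theorem on the ball and on the simplex}

The maps $\phi(x):=(x_1,\dots,x_d)$ and $\psi(x):=(x_1^2,\dots,x_d^2)$, defined
on $S^d$, carry $\mu$ to the normalized measures $W^B\,dx$ and $W^T\,dx$.
Composition with $\phi$ thus identifies $L^p(W^B)$ with the subspace of $L^p$
of functions even in $x_{d+1}$. Composition with $\psi$ identifies $L^p(W^T)$
with the subspace of functions even in every variable. Since
$x_{d+1}^2=1-x_1^2-\dots-x_d^2$, the members of $\Pi_k$ in the first subspace
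correspond to the polynomials of degree at most $k$ on $B^d$, and those in the
second to the polynomials of degree at most $k/2$ on $T^d$. As $\proj_k$
commutes with sign changes, we recover the known relations (see \cite{DX})
\[
 \proj_k(W^B)=\proj_k\qquad\text{and}\qquad
 \proj_k(W^T)=\proj_{2k},\quad \proj_{2k+1}=0,
\]
on the first and on the second subspace, respectively. By duality in $L^p(W)$
we again need to consider operator norms only for $p\le2$. Note also that the
test function $F_\ve$ is even in every variable, so it lies in both subspaces.

\subsection{The ball}
The operator $S_n^\da(W^B)$ is the restriction of $S_n^\da$ to the first
subspace, so Theorem \ref{thm:suff} applies. The proof of Theorem \ref{thm:nec}
used the boundedness of the means only on $F_\ve$, so it applies as well.

\subsection{The simplex}
On the second subspace, \eqref{generating} is replaced by
\[
 \sum_{n=0}^\infty A_n^\da e^{-2nz}S_n^\da(W^T)
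 =\frac{e^{\ld z}}{(1-e^{-2z})^{\da+1}}\,U_z .
\]
Hence, with $z=\frac1n+it$,
\[
 S_n^\da(W^T)=\int_{-\pi/2}^{\pi/2}
 \frac{e^{(2n+\ld)z}}{\pi A_n^\da\,(1-e^{-2z})^{\da+1}}\,U_z\,dt .
\]
The scalar factor satisfies \eqref{gn}, which is all that was used in
Subsection \ref{sec:suff}. For the divergence, suppose that the means are
uniformly bounded and put
$\Phi_\ve:=\sum_nA_n^\da e^{-2n\ve}|S_n^\da(W^T)F_\ve|$. This function
satisfies \eqref{upper} and \eqref{lower}, which were shown to be incompatible
in Subsection \ref{sec:nec}. This proves Theorem \ref{thm:BT}. \qed

\end{document}
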